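\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathbf m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Bi-Lipschitz triviality and Whitney equisingularity]
{Bi-Lipschitz triviality of ideals, mixed multiplicities and Whitney equisingularity}
\author{Claude}
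\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bi-Lipschitz trivial family of ideals of $\O_n$ has a Whitney equisingular zero set, and that its mixed multiplicities are constant when the ideals have finite colength. There is no restriction on the dimension, the codimension, the singular locus or the size of the Lipschitz constants, and the trivialization need not be continuous in the parameter. We also prove that every bi-Lipschitz $\mathcal A$-trivial unfolding of a finite map germ is Whitney equisingular.
\end{abstract}

\maketitle

\section{Introduction}

Zariski asked in \cite{Z} whether the embedded topological type of a complex hypersurface germ determines its multiplicity. The answer is affirmative for families of isolated singularities, by a theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}, while counterexamples for pairs of germs have recently been announced \cite{OAI}. Finer multiplicities escape topological control even in families. The constancy of Teissier's sequence $\mu^*$ is equivalent to Whitney equisingularity \cite{T1,BS2}, and Brian\c con and Speder \cite{BS} found a topologically trivial family in which $\mu^*$ jumps.

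Bi-Lipschitz homeomorphisms retain more information. Risler and Trotman \cite{RT} proved that the order of a function is a bi-Lipschitz $\mathcal A$-invariant. Bivi\`a-Ausina and Fukui \cite{BF} defined the bi-Lipschitz equivalence of ideals, which is implied by each of the bi-Lipschitz versions of Mather's equivalences. They proved that it preserves the order, the \L ojasiewicz exponent and the log canonical threshold. They also read the Brian\c con--Speder example, which is not bi-Lipschitz trivial, as a sign that Lipschitz geometry may control generic linear sections. This leads to the following question.
\begin{quote}
Does the bi-Lipschitz triviality of a family force its multiplicities to be constant and the family to be Whitney equisingular?
\end{quote}

Published results in this direction use an additional hypothesis. If the trivialization is the flow of a Lipschitz vector field, as in Mostowski's theory \cite{Mo}, then Verdier's condition $(w)$ is immediate. Comte \cite{Co} obtained the invariance of the multiplicity for Lipschitz constants close to $1$. Unfoldings of finitely determined germs $(\C^2,0)\to(\C^3,0)$ of corank one are treated in \cite[Theorem 4.19]{SS}. On the other hand, the multiplicity of an analytic set is not a bi-Lipschitz invariant \cite{BFSV} (see the survey \cite{FS}). The difficulty is that multiplicities count intersection points with generic linear spaces, or zeros of generic elements of an ideal, and a bi-Lipschitz map respects neither.

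We answer the question for all the equivalences of ideals and maps considered in \cite{BF}. Let $(x,t)$ be coordinates on $\C^n\times\C$, let $Y=\{0\}\times\C$ and let $\m_Y=\langle x_1,\dots,x_n\rangle$. We regard an ideal $\I\subseteq\O_{n+1}$ as a family of ideals $I_t\subseteq\O_n$. The family is \emph{bi-Lipschitz trivial} when each $I_t$ is bi-Lipschitz equivalent to $I_0$, with constants and neighbourhoods independent of $t$ (Definition \ref{trivial}).

\begin{thm}\label{A}
Let $0\ne\I\subseteq\m_Y$ be a bi-Lipschitz trivial family of ideals.
\begin{enumerate}
\item[(i)] No irreducible component of the exceptional divisor of the blow-up of $\I$ is contained in $\{t=0\}$.
\item[(ii)] If $I_0$ has finite colength, then the Samuel multiplicity $e(I_t)$ and all the mixed multiplicities $e_i(I_t)=e(I_t,\dots,I_t,\m_n,\dots,\m_n)$ are constant for small $t$.
\item[(iii)] The zero set of $\I$ has a Whitney stratification in which $Y$ is a stratum.
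\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $G(x,t)=(g_t(x),t)$, with $g_t(0)=0$, be a bi-Lipschitz $\mathcal A$-trivial holomorphic unfolding of a finite germ $g_0:(\C^n,0)\to(\C^p,0)$. Then the source and the target of $G$ have Whitney stratifications in which the parameter axes are strata, and such that $G$ maps each stratum locally biholomorphically onto a stratum.
\end{thm}

These are theorems about families, and they assume control of an ideal or a map, not only of a set. They do not settle the metric form of Zariski's question for two embedded hypersurfaces, for which we refer to \cite{Sa}.

The main step is in \S\ref{balls}, where we work over a non-archimedean field on which the trivialization becomes an isometry. We do not try to follow generic sections under this isometry. We show that the values of the ideal along them lie in finite sets that can be defined from the metric alone, and that these finite sets detect every jump of multiplicity. Each of the two assertions is used to prove the other, by induction on the dimension of the section. In \S\ref{mult} we deduce the constancy of mixed multiplicities. In \S\ref{diag} we apply the result to fibre powers, whose diagonals are preserved by every bi-Lipschitz map, and in \S\ref{Whit} we construct the stratifications.

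The generic sections in \S\ref{balls} are the polar varieties of an ideal, as in \cite{GG}. The use of valued fields to study equisingularity appears in the work of Halupczok \cite{Ha}. The last step of \S\ref{Whit} follows the pattern of Teissier's principle of specialization of integral dependence \cite{T2}.

\section{Preliminaries}

We write $a\lesssim b$ when $a\le Cb$ near the origin for some constant $C>0$, and $a\sim b$ when $a\lesssim b\lesssim a$. The constants and neighbourhoods are always independent of $t$.

\subsection{Bi-Lipschitz trivial families}
A \emph{trivialization} is a collection $\varphi=(\varphi_t)$ of maps from a fixed neighbourhood of $0\in\C^n$ to $\C^n$, indexed by all small $t\in\C$, such that $\varphi_t(0)=0$ and $\|\varphi_t(x)-\varphi_t(x')\|\sim\|x-x'\|$. No continuity in $t$ is required.

\begin{defn}\label{trivial}
An ideal $\I=\langle f_1,\dots,f_r\rangle$ of $\O_{n+1}$ is \emph{$\varphi$-trivial} if
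$$\|f(\varphi_t(x),t)\|\sim\|f(x,0)\|,\qquad f=(f_1,\dots,f_r).$$
It is \emph{bi-Lipschitz trivial} if it is $\varphi$-trivial for some $\varphi$. An unfolding $(g_t(x),t)$ is \emph{bi-Lipschitz $\mathcal A$-trivial} if $g_t\circ\varphi_t=\psi_t\circ g_0$ for some trivializations $\varphi$ and $\psi$.
\end{defn}

The choice of generators is irrelevant. The ideal $\m_Y$ is $\varphi$-trivial, and so are sums and products of $\varphi$-trivial ideals. If a family of maps is bi-Lipschitz $\mathcal R$-, $\mathcal A$-, $\mathcal K$- or $\mathcal K^*$-trivial, with uniform constants, then its components generate a bi-Lipschitz trivial ideal.

\subsection{A non-archimedean field}\label{field}
Fix a sequence of non-zero complex numbers $t_\nu\to0$ and a non-principal ultrafilter on the indices. For a sequence $z=(z_\nu)$ in $\C$ put
$$|z|=\lim|z_\nu|^{1/|\log|t_\nu||},$$
the limit being taken along the ultrafilter. The sequences with $|z|<\infty$, modulo those with $|z|=0$, form the complex version $K$ of Robinson's asymptotic field \cite{LR}. It is algebraically closed, complete and non-archimedean, and $|K^*|=\R_{>0}$. The absolute value is trivial on $\C$. A germ $h\in\C\{t\}$ defines the element $(h(t_\nu))$ of $K$, of absolute value $e^{-\ord h}$.

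We denote by $R$ the valuation ring and by $k$ the residue field, which is uncountable. A tilde denotes reduction. On $K^n$ we use the maximum norm.

\subsection{Definable sets and generic tuples}
The word \emph{definable} refers to the valued field $K$, together with $\R_{\ge0}$ and $k$. We use the following standard consequences of quantifier elimination (see \cite[\S2.1]{HHM}). Here $L$ is a subfield of $K$.
\begin{enumerate}
\item[(D1)] A subset of $\R_{>0}^m$ definable over $L$ is a finite Boolean combination of sets $\{\rho_1^{e_1}\cdots\rho_m^{e_m}\le|\lambda|\}$, with $e_i\in\Z$ and $\lambda\in L$. In a definable family of subsets of $\R_{>0}$, the finite members have bounded cardinality.
\item[(D2)] A definable map $k^n\to\R_{\ge0}$ has finite image.
\item[(D3)] An isometric $L$-isomorphism between subfields of $K$ preserves $L$-definable conditions and the values of $L$-definable real functions.
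\end{enumerate}
Let $L$ be countable. A tuple $a$ of elements of $R$ is \emph{generic over $L$} if the entries of $\tilde a$ are algebraically independent over the residue field $\tilde L$. For $P\in L[X]$, the number $|P(a)|$ is then the largest absolute value of a coefficient of $P$. Hence $|L(a)^*|=|L^*|$ and, by (D3), all generic tuples of a given length satisfy the same $L$-definable conditions.

\section{Generic sections of an ideal on a ball}\label{balls}

Let $f_1,\dots,f_r\in K[x_1,\dots,x_n]$, not all zero, and put $F(x)=\max_l|f_l(x)|$. In this section $L$ and $L'$ denote countable algebraically closed subfields of $K$ containing the coefficients of the $f_l$.

Let $\D=\{x\in K^n:\|x\|<1\}$. A \emph{ball} is a set $B(c,\rho)=\{\|x-c\|\le\rho\}$ with $c\in\D$ and $0<\rho<1$. Its \emph{cells} are the sets $\{\|x-c'\|<\rho\}$ with $c'\in B(c,\rho)$. They are parametrized by $k^n$.

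Let $0\le j\le n$. For a $j\times r$ matrix $a$ put
$$C(a)=\{x\in K^n: af(x)=0,\ f(x)\ne0\}.$$
Let $B=B(c,|\lambda|)$, with $c$ and $\lambda$ defined over $L$. Take $(a,\pi,y)$ generic over $L$, where $\pi$ is an $(n-j)\times n$ matrix and $y\in R^{n-j}$. We define
$$S_j(B)=\{F(x): x\in B\cap C(a),\ \pi(x-c)=\lambda y\}.$$
By Bertini's theorem there are finitely many such points $x$. They are algebraic over $L(a,\pi,y)$, so $S_j(B)$ is a finite subset of $|L^*|$. By (D3) it does not depend on the generic tuple. It follows, on enlarging $L$, that it depends only on $B$. Note that $S_0(B)=\{\max_BF\}$.

The sets $S_j(B)$ are defined through the linear structure, and we want to enclose them in sets which are not. A \emph{metric formula} is a first-order formula without parameters, with variables in $\D$ and $\R_{\ge0}$, that uses only the functions $\|x-x'\|$ and $F(x)$ and the product and order of $\R_{\ge0}$.

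\begin{defn}
A \emph{metric system} $\Sigma$ assigns to each ball $B$ a finite set $\Sigma(B)\subset\R_{>0}$, in such a way that the relation $\sigma\in\Sigma(B(c,\rho))$ is expressed by a metric formula.

We say that $\Sigma$ is \emph{straight} at $(c,\rho)$ if
$$\Sigma(B(c,\rho'))=\{\kappa_1\rho'^{\,q_1},\dots,\kappa_s\rho'^{\,q_s}\}$$
for all $\rho'$ near $\rho$, where the numbers $\kappa_i\rho^{q_i}$ are distinct. Otherwise $\rho$ is a \emph{break} of $\Sigma$ at $c$.
\end{defn}

By (D1), the cardinality of $\Sigma(B)$ is bounded, and the $i$-th smallest element $\sigma_i$ of $\Sigma(B(c,\rho))$ is a piecewise monomial function of $\rho$. It is monomial on an interval exactly when $\sigma_i(\rho_1)\sigma_i(\rho_2)=\sigma_i(\sqrt{\rho_1\rho_2})^2$ there. Thus being a break is expressed by a metric formula. The number of breaks at $c$ is finite, and is bounded independently of $c$.

\begin{lem}\label{break}
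Let $1\le j\le n$ and let $\Sigma$ be a metric system containing $S_0,\dots,S_{j-1}$. Let $c\in\D$ be defined over $L$, and let $(a,\pi)$, of the sizes above, be generic over $L$. If $x\in\D\cap C(a)$ and $\pi(x-c)=0$, then $x\ne c$ and $\|x-c\|$ is a break of $\Sigma$ at $c$.
\end{lem}

\begin{proof}
Since $a$ is generic, $c\notin C(a)$. Also $\|x-c\|\in|L^*|$. So we fix $\rho\in|L^*|\cap(0,1)$ which is not a break, and we show that $C(a)$ has no point in $\Lambda=c+\ker\pi$ at distance $\rho$ from $c$. This is an $L$-definable condition, so we may choose the generic tuple as we please. We use induction on $j$.

Let $a'$ consist of the first $j-1$ rows of $a$. We may assume that $C(a')\cap\Lambda$ is not empty, so its Zariski closure $C'$ is a curve. Let $X$ be the Berkovich analytification of the normalization of $C'$, and let $A\subset X$ be the affinoid $\{\|x-c\|=\rho\}$. Finitely many tangent directions $v$ leave $A$. For a function $h$, let $s_v(h)$ be the slope of $\log|h|$ along $v$. By the slope formula \cite[\S5]{BPR}, the slopes in all directions at a boundary point of $A$ have sum zero. Moreover, if $h$ is regular and vanishes identically on no component of $X$, then
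\begin{equation}\label{PL}
\#\{\text{zeros of $h$ in $A$}\}=\sum_{v\text{ leaving }A}s_v(h),
\end{equation}
where zeros are counted with multiplicity.

Let $\ell$ be a linear form in $x-c$, and let $g=\sum_la_{jl}f_l$ be given by the last row of $a$. We choose the coefficients of $\ell$ and $g$ to be generic over a sufficiently large countable field containing $L(a',\pi)$. Then
\begin{equation}\label{along}
|\ell|=\|x-c\|\quad\text{and}\quad|g|=F
\end{equation}
on an initial segment of each direction leaving $A$. Indeed, each of these finitely many conditions fails only when the reduced vector of coefficients lies in a proper linear subspace.

The form $\ell$ has no zero in $A$. It avoids the finitely many points of $C'\smallsetminus\{c\}$ at which $f=0$. Any other zero would be a point of $C(a')\cap\Lambda\cap\{\ell=0\}$ at distance $\rho$ from $c$. This is impossible if $j=1$, and is excluded by induction if $j>1$. By \eqref{along} and the maximum principle for $\ell$ and $1/\ell$, we have $|\ell|=\rho$ on $A$. Therefore, for each boundary point $\eta$ of $A$,
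\begin{equation}\label{balance}
\sum_{v\text{ leaving $A$ at }\eta}s_v(\ell)=0.
\end{equation}

Let $v$ leave $A$ at $\eta$. A short initial segment of $v$ is the skeleton of an open annulus on which $|\ell|$, $F$ and $\|x-c\|$ depend only on the radius. As $s_v(\ell)\ne0$, the form $\ell$ maps each circle of this annulus onto a circle $\{|z|=\rho'\}$. We claim that the value of $F$ on the former circle belongs to $S_{j-1}(B(c,\rho'))$.

To see this, choose $\lambda'$ with $|\lambda'|=\rho'$, taking it in $L$ if possible. In either case $L(\lambda')$ has residue field $\tilde L$. Take $u$ generic over $L(\lambda',a',\pi,\ell)$ and a $K$-point $x$ of the circle with $\ell(x)=\lambda'u$. Multiplying the system
$$\pi(x-c)=0,\qquad \ell(x)=\lambda'u$$
by a generic square matrix gives a system $\pi'(x-c)=\lambda'y'$ with $(a',\pi',y')$ generic over $L(\lambda')$. This proves the claim.

Since $\Sigma$ is straight at $(c,\rho)$ and $F$ is continuous, we obtain $F=\kappa_i|\ell|^{q_i}$ along $v$, where $i$ is the unique index with $\kappa_i\rho^{q_i}=F(\eta)$. Thus $s_v(g)=q_is_v(\ell)$, and $q_i$ depends only on $\eta$. By \eqref{PL} and \eqref{balance}, the function $g$ has no zero in $A$.
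\end{proof}

\begin{ex}
Let $f=(x_1^2,\,x_2^3+tx_2^2)$. Then $S_0(B(0,\rho))=\{\rho^2\}$ and $S_1(B(0,\rho))=\{\max(\rho^3,|t|\rho^2)\}$. The slope changes at $\rho=|t|$, which is the distance from the origin to the other zero $(0,-t)$ of $f$.
\end{ex}

Fix a metric system $\Sigma$ and a ball $B$ of radius $\rho$. For $c\in B$, let $\rho^-(c)$ be the largest break at $c$ that is smaller than $\rho$, or $0$ if there is none. Let $U$ be a cell of $B$. If $\rho^-$ attains its minimum over $U$ at $c$ and this minimum is positive, we call $B(c,\rho^-(c))$ a \emph{successor} of $B$ in $U$.

By minimality, the radius of a successor is a break at each of its points. Hence a chain of balls, each a successor of the preceding one, has at most $b$ steps, where $b$ bounds the number of breaks at a point.

\begin{lem}\label{descent}
Let $1\le j\le n$ and let $\Sigma$ be a metric system containing $S_0,\dots,S_{j-1}$. Let $\sigma\in S_j(B)\smallsetminus S_{j-1}(B)$. Then some cell $U$ of $B$ contains a successor, and $\sigma\in S_j(B')$ for every successor $B'$ of $B$ in $U$.
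\end{lem}

\begin{proof}
Write $B=B(c,|\lambda|)$ and $\sigma=F(x)$, with $L,a,\pi,y,x$ as in the definition of $S_j(B)$. Let $p\in k^n$ be the reduction of $(x-c)/\lambda$, and let $q\in\PP^{r-1}(k)$ be the reduction of $[f(x)]$. Let $U$ be the cell containing $x$.

\emph{Step 1: $p$ has transcendence degree $n-j$ over $\tilde L$.}
The degree is at least $n-j$, because $\tilde\pi p=\tilde y$. Similarly $q$ has transcendence degree at least $j$, because $\tilde aq=0$. Let $Z$ be the variety over $\tilde L$ with generic point $(p,q)$. Then $\dim Z\le\operatorname{tr.deg}_LL(x)\le n$.

Let $d$ be the number of entries of $(a,\pi)$. The point $(p,q,\tilde a,\tilde\pi)$ belongs to the irreducible variety
$$Z_j=\{(p',q',\alpha,\varpi):(p',q')\in Z,\ \alpha q'=0\},$$
of dimension $\dim Z-j+d$. It determines $(\tilde a,\tilde\pi,\tilde y)$, which has transcendence degree $n-j+d$. Hence $\dim Z=n$ and our point is a generic point of $Z_j$.

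Suppose that $p$ has transcendence degree at least $n-j+1$. By the exchange property, $\tilde L(p,q)$ has a transcendence basis formed by $n-j+1$ coordinates of $p$ and $j-1$ affine coordinates of $q$. So some product of an affine subspace of codimension $n-j+1$ and a projective subspace of codimension $j-1$ meets $Z$ in an isolated point. A general such product therefore meets $Z$. In other words, the map
$$(p',q',\alpha,\varpi)\longmapsto(\alpha,\varpi,\varpi p')$$
is dominant on the variety $Z_{j-1}$ defined in the same way as $Z_j$. Let $a'$ be $a$ without its last row, and let $\pi'$ be $\pi$ with a new generic row. Then $(p,q,\tilde a',\tilde\pi')$ is a generic point of $Z_{j-1}$, so $(a',\pi',\pi'(x-c)/\lambda)$ is generic over $L$. This gives $\sigma\in S_{j-1}(B)$, a contradiction.

\emph{Step 2: moving the section inside $U$.}
Put $\rho_1=\rho^-(x)$, an element of $|L|$. We claim that $(a,\pi)$ has the following property:
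\begin{itemize}
\item[$(*)$] for every $c'\in U$ there is $x'\in U\cap C(a)$ with $\pi(x'-c')=0$, $F(x')=\sigma$ and $\rho^-(x')=\rho_1$.
\end{itemize}
Indeed, $y'=\pi(c'-c)/\lambda$ has the same reduction as $y$. Hence $y\mapsto y'$ defines an isometric isomorphism $L(a,\pi,y)\to L(a,\pi,y')$ over $L(a,\pi)$, which is the identity on residue fields. It extends to the algebraic closures with the same properties, since the decomposition group maps onto the Galois group of the residue field. By (D3), the image $x'$ of $x$ is as required.

Lifting a transcendence basis of $\tilde L(p)$ and taking the algebraic closure, we obtain a field $L'\supseteq L$ over which a point of $U$ is defined, and whose residue field is algebraic over $\tilde L(p)$. By Step 1 and a count of transcendence degrees, $(a,\pi)$ is generic over $L'$. As $(*)$ is definable over $L'$, it holds for \emph{every} pair that is generic over $L'$.

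\emph{Step 3: conclusion.}
Let $c'\in U$ and apply $(*)$ to a pair generic over $L'(c')$. Lemma \ref{break} gives
\begin{equation}\label{close}
0<\|x'-c'\|\le\rho^-(c').
\end{equation}
The balls about $x'$ and $c'$ of radius at least $\rho^-(c')$ coincide, so $\rho_1=\rho^-(x')\le\rho^-(c')$. Thus $\rho^-$ is positive on $U$ and attains its minimum at $x$. Hence $U$ contains a successor.

Let $B'=B(c'',|\lambda'|)$ be any successor in $U$. Take $c'=c''+\lambda'w$, with $(w,a,\pi)$ generic over $L'(c'',\lambda')$. The point $x'$ given by $(*)$ lies in $B'$, by \eqref{close}. It satisfies $\pi(x'-c'')=\lambda'\pi w$, and $(a,\pi,\pi w)$ is generic. Therefore $\sigma\in S_j(B')$.
\end{proof}

\begin{prop}\label{system}
For each $j\le n$ there is a metric system containing $S_0,\dots,S_j$.
\end{prop}

\begin{proof}
The assignment $S_0$ is itself a metric system. Suppose that $\Sigma$ contains $S_0,\dots,S_{j-1}$, and form successors with respect to $\Sigma$. Put $\Sigma^{0}=\Sigma$ and
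$$\Sigma^{i+1}(B)=\Sigma(B)\cup\bigcup_U\ \bigcap_{B'}\Sigma^{i}(B'),$$
where $U$ runs over the cells of $B$ that contain a successor, and $B'$ runs over the successors in $U$. Each $\Sigma^i$ is given by a metric formula. If $\Sigma^i$ takes finite values, then the intersections are finite sets of bounded cardinality depending definably on $U\in k^n$. Applying (D2) to their smallest element, their second smallest element, and so on, we see that their union is finite. So every $\Sigma^i$ is a metric system.

By Lemma \ref{descent} and induction on $i$, we have $S_j(B)\subseteq\Sigma^i(B)$ whenever all chains of successors starting from $B$ have at most $i$ steps. Hence $\Sigma^b$ is as required.
\end{proof}

\begin{thm}\label{rigid}
Let $f^0$ be a tuple of polynomials with complex coefficients. Suppose that there is an isometric bijection $\Phi:\D\to\D$ with $\Phi(0)=0$ and $F\circ\Phi=\|f^0\|$. Then $C(a)\cap\D=\emptyset$ for every $n\times r$ matrix $a$ that is generic over $L$.
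\end{thm}

\begin{proof}
Let $\Sigma$ be a metric system containing $S_0,\dots,S_{n-1}$. Because of $\Phi$, the set
$$\{(\rho,\sigma):\sigma\in\Sigma(B(0,\rho))\}$$
does not change when $F$ is replaced by $\|f^0\|$ in the formula defining $\Sigma$. It is therefore definable over $\C$, where the absolute value is trivial. By (D1), it is a finite union of graphs $\sigma=\rho^{q}$ over $(0,1)$. These graphs are disjoint, so there is no break at $0$. We conclude by Lemma \ref{break} with $j=n$ and $c=0$.
\end{proof}

\section{The constancy of mixed multiplicities}\label{mult}

\begin{thm}\label{spread}
Let $0\neq\I\subseteq\m_Y$ be bi-Lipschitz trivial. Then the fibre over the origin of the blow-up of $\C^{n+1}$ along $\I$ has dimension at most $n-1$. Equivalently, $\I$ has analytic spread at most $n$.
\end{thm}

\begin{proof}
Suppose that the fibre has a component of dimension $n$. Then there is a divisorial valuation $v$, centred at the origin, for which the residues of the ratios of generators of $\I$ have transcendence degree $n$. This remains true for $\I+\m_Y^e$ when $e\,v(\m_Y)>v(\I)$, and that ideal is also bi-Lipschitz trivial. So we may assume that the generators $f_1,\dots,f_r$ lie in $\C\{t\}[x]\subset K[x]$.

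Let $\varphi$ be a trivialization of $\I$ and put $\Phi(x)=(\varphi_{t_\nu}(x_\nu))$ for $x=(x_\nu)\in\D$. The absolute value of $K$ ignores constant factors, so $\Phi$ is a well-defined isometry and $\|f(\Phi(x))\|=\|f^0(x)\|$, where $f^0=f|_{t=0}$. By invariance of domain, the images of the $\varphi_t$ contain a fixed neighbourhood of $0$. Hence $\Phi(\D)=\D$, and Theorem \ref{rigid} applies.

The blow-up is an $(n+1)$-dimensional subvariety of $\C^{n+1}\times\PP^{r-1}$. Let $a$ be a general complex $n\times r$ matrix. The space $\C^{n+1}\times\PP(\ker a)$ meets the fibre over the origin. It meets the exceptional divisor and the divisor $\{t=0\}$ in discrete sets. Its intersection with the blow-up therefore contains a curve through the fibre that lies in neither divisor. We obtain an analytic arc $(x(s),t(s))$ through the origin along which
$$af\equiv0,\qquad f\not\equiv0,\qquad t\not\equiv0.$$
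Choose $s_\nu\to0$ with $t(s_\nu)=t_\nu$. Then $(x(s_\nu))$ is a point of $C(a)\cap\D$.

We may take the entries of $a$ algebraically independent over the countable field generated by the Taylor coefficients of $f$. Then $a$ is generic over the subfield of $K$ generated by the coefficients of $f$, and over its algebraic closure. This contradicts Theorem \ref{rigid}.
\end{proof}

The next result contains Theorem \ref{A}(ii).

\begin{cor}\label{mixed}
Let $\I_1,\dots,\I_n\subseteq\m_Y$ be $\varphi$-trivial for the same $\varphi$, and suppose that the ideals $I_{i,0}$ have finite colength. Then $e(I_{1,t},\dots,I_{n,t})$ is constant for small $t$.
\end{cor}

\begin{proof}
Let $\I=\I_1^{k_1}\cdots\I_n^{k_n}$, with all $k_i\ge1$. By triviality, its zero set is $Y$. By Theorem \ref{spread}, it has a reduction $\langle h_1,\dots,h_n\rangle$, which specializes to a reduction of $I_t$ for all small $t$. The map $h(\cdot,t)$ has no zero other than $0$ in a fixed neighbourhood of the origin. Hence its local degree $e(I_t)$ is constant. Finitely many of these multiplicities determine $e(I_{1,t},\dots,I_{n,t})$.
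\end{proof}

\section{Blow-ups of diagonals}\label{diag}

Let $E$ be a finite-dimensional complex vector space. Put $M_N=E^N\times\C$, with coordinates $(x_1,\dots,x_N,t)$, $x_i\in E$, and put $M=M_1$. In each $M_N$ we denote the $t$-axis by $Y$ and its ideal by $\m_Y$.

We suppose given, for each $N$, a class of ideals of $\O_{M_N,0}$ contained in $\m_Y$, which we call \emph{distinguished}. We require these classes to contain $\m_Y$ and the diagonal ideals $\Delta_{ij}=\langle x_i-x_j\rangle$, and to be stable under sums, products and pull-back by coordinate projections. The main example is given by $E=\C^n$ and the ideals in $\m_Y$ that are trivial for $\varphi\times\dots\times\varphi$.

A \emph{space} is an irreducible germ $W$, along $\{0\}\times\PP^s$, of an analytic subset of some $M_N\times\PP^s$. We denote by $W(0)$ its fibre over the origin. If $\fb$ is an ideal that is non-zero on $W$, then the blow-up $\Bl_\fb W$ is a space. So are the irreducible components of its exceptional divisor, which we call \emph{exceptional components}.

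\begin{defn}
A space $W$ is \emph{horizontal} if $t\not\equiv0$ on $W$ and, for every distinguished ideal $\fb$ that is non-zero on $W$, the fibre $(\Bl_\fb W)(0)$ has codimension at least $2$.
\end{defn}

In the main example, Theorem \ref{spread} says that every $M_N$ is horizontal.

\begin{lem}\label{hered}
Let $W$ be horizontal.
\begin{enumerate}
\item[(i)] If $\fb$ is distinguished and non-zero on $W$, then $\Bl_\fb W$ and its exceptional components are horizontal.
\item[(ii)] Let $W\to W'$ be a proper surjection of spaces that commutes with $t$. Suppose that $W(0)$ is the preimage of $W'(0)$ and that distinguished ideals pull back to distinguished ideals. Then $W'$ is horizontal.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion holds because $\Bl_\fc\Bl_\fb W=\Bl_{\fb\fc}W$. Let $D$ be an exceptional component, and suppose that $(\Bl_\fc D)(0)$ has codimension at most $1$ for some distinguished $\fc$ that is non-zero on $D$. Let $\overline W$ be the normalization of $\Bl_{\fb\fc}W$. It contains a prime divisor $D'$, lying over $\Bl_\fc D$, with $\dim D'(0)\ge\dim W-2$.

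Choose $e$ so that $\fc^e$ vanishes to higher order than $\fb$ along every component of the divisor of $\fc$ in $\overline W$. Let $\beta$ and $\gamma$ be local generators of $\fb$ and $\fc$ at a point $w\in D'(0)$. The function $\beta/\gamma^e$ vanishes along $D'$ and has a pole along $\{\gamma=0\}$. The latter set contains $w$, since $\fc\subseteq\m_Y$. By Zariski's main theorem, the fibre of $\Bl_{\fb+\fc^e}\overline W$ over $w$ is a projective line. Thus the blow-up of $W$ along $\fb\fc(\fb+\fc^e)$ has a fibre over the origin of dimension at least $\dim W-1$, a contradiction.

It remains to see that $t\not\equiv0$ on $D$. Otherwise either $D=D(0)$, which contradicts the horizontality of $W$, or the exceptional divisor of $\Bl_{\m_Y}D$ lies over the origin, which we have just excluded.

(ii) Clearly $t\not\equiv0$ on $W'$. A prime divisor $D$ of $\Bl_\fb W'$ lying over the origin is a component of $\{t=0\}$. The map $\Bl_\fb W\to\Bl_\fb W'$ is surjective. Near a point above a general point of $D$, the divisor $\{t=0\}$ of $\Bl_\fb W$ lies over $D$, and hence over the origin. This is impossible.
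\end{proof}

Part (i), applied to $W=M$, proves Theorem \ref{A}(i). We also note that a horizontal germ $Z\subseteq M$ contains $Y$. Indeed, if $Z\ne Y$, then $Z\cap Y$ is the image of the exceptional divisor of $\Bl_{\m_Y}Z$, on which $t\not\equiv0$.

By a \emph{product} of spaces on which $t\not\equiv0$ we mean an irreducible component of their fibre product over the $t$-axis. This fibre product is equidimensional, and $t\not\equiv0$ on each of its components.

\begin{defn}
A finite collection of spaces is \emph{admissible} if its members and all their products, with repetitions allowed, are horizontal. A space \emph{can be adjoined} to the collection if the enlarged collection is admissible.
\end{defn}

\begin{lem}\label{adjoin}
Let $W$ be a member, or a product of members, of an admissible collection, and let $\fb$ be distinguished. The following spaces can be adjoined:
\begin{enumerate}
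\item[(i)] $W$ and, if $\fb$ is non-zero on $W$, the blow-up $\Bl_\fb W$ and its exceptional components;
\item[(ii)] the irreducible components of the zero set of $\fb$ in $W$;
\item[(iii)] the image of $W$ under a coordinate projection to $M$, provided that the preimage of the origin is $W(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
A product of products is a product, so $W$ can be adjoined. Let $W'$ be another of the spaces listed. We show that products involving $W'$ are horizontal, by induction on the number of factors equal to $W'$. Such a product is a component of $W'\times_\C P$, where $P$ has fewer of these factors. The components of $W\times_\C P$ are horizontal by induction.

In case (i), each component of $W'\times_\C P$ is the blow-up along $\fb$ of a component of $W\times_\C P$, or an exceptional component of such a blow-up. In case (iii), it is the image of a component of $W\times_\C P$. So Lemma \ref{hered} applies. In case (ii), either $W'=W$ or $W'$ is the image of an exceptional component, and we argue as in case (iii).
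\end{proof}

\section{Whitney equisingularity}\label{Whit}

In the next three lemmas $Z\subseteq M$ is a member of an admissible collection, and $m=\dim Z-1\ge1$. We show that the loci where regularity fails are contained in spaces that can be adjoined. All representatives of germs are taken sufficiently small.

\begin{lem}\label{smooth}
There is a proper analytic subset $Z^\sharp\subset Z$, whose components can be adjoined, such that $Z\smallsetminus Z^\sharp$ is smooth and $t$ is a submersion on it.
\end{lem}

\begin{proof}
Consider the products of $m+2$ copies of $Z$, numbered from $0$, and blow up $\sum_i\Delta_{0i}$ on each of them. The exceptional components lie in $Z\times\PP(E^{m+1})$. Let $Z^\sharp$ be the union of those of their images in $Z$ that are different from $Z$. Its components can be adjoined, by Lemma \ref{adjoin}.

At a general point of a component with image $Z$, the $m+1$ vectors are tangent to a smooth $m$-dimensional fibre of $t$. They are therefore linearly dependent at all points of that component. Hence, over a point $z\in Z\smallsetminus Z^\sharp$, every point of the exceptional divisors consists of dependent vectors.

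Let $[Z_\tau]$ be the cycle cut out on $Z$ by $t=\tau$. It varies continuously with $\tau$. We claim that the cycle through $z$ has multiplicity one at $z$. Suppose not, and take points $z_i=(x_i,\tau_i)\to z$ at which $Z$ is smooth over the $t$-axis. Let $\theta_i(\rho)$ be the volume of $[Z_{\tau_i}]$ in the Euclidean ball of centre $x_i$ and radius $\rho$, divided by the volume of a ball of radius $\rho$ in $\C^m$. This function is continuous and non-decreasing, and it tends to $1$ as $\rho\to0$. Moreover $\lim_i\theta_i(\rho)\ge2$ for each small $\rho>0$. So $\theta_i(\rho_i)=3/2$ for some $\rho_i\to0$.

The cycles $([Z_{\tau_i}]-x_i)/\rho_i$ have locally bounded volume. By Bishop's theorem \cite[\S\S15--16]{Ch}, a subsequence converges to an analytic $m$-cycle in $E$, whose volume ratio in the unit ball is $3/2$. Any $m+1$ points of its support are linearly dependent, by the above. So it is an integral multiple of a linear subspace, and its volume ratio is an integer. This contradiction proves the claim.

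It follows that a general projection $(Z,z)\to\C^m\times\C$ preserving $t$ has degree one, and so is an isomorphism.
\end{proof}

Let $\widehat Z$ be the relative Nash modification of $Z$, that is, the closure of the set of pairs formed by a point of $Z\smallsetminus Z^\sharp$ and the tangent space to the fibre of $t$ at that point. Let $\mathcal T\subseteq E\times\widehat Z$ be the tautological bundle of rank $m$.

\begin{lem}\label{Nash}
Let $Z'\subsetneq Z$ be another member of the collection. Then the image in $Z'$ of each exceptional component of the blow-up of $\widehat Z\times_\C Z'$ along the diagonal ideal can be adjoined.
\end{lem}

\begin{proof}
Let $T\subseteq Z\times\PP(E)^m$ be the closure of the set of $m$-tuples of lines tangent to a fibre of $t$ at a point of $Z\smallsetminus Z^\sharp$. Start with the product of $m+1$ copies of $Z$ that contains the small diagonal. For $i=1,\dots,m$ in turn, blow up $\Delta_{0i}$ and pass to the exceptional component whose image contains the small diagonal. Over $Z\smallsetminus Z^\sharp$ these are blow-ups of smooth centres, and the final result is $T$. So $T$ can be adjoined.

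Let $T^\circ\subseteq T$ be the open set where the $m$ lines are independent. Taking their span identifies $T^\circ$ with the bundle over $\widehat Z$ of $m$-tuples of independent lines in $\mathcal T$. Hence each exceptional component for $\widehat Z\times_\C Z'$ pulls back to a dense open subset of an exceptional component for $T\times_\C Z'$. The two have the same image in $Z'$, and Lemma \ref{adjoin} applies.
\end{proof}

Recall that a pair of submanifolds $(S,S')$ satisfies Verdier's condition $(w)$ at a point of $S'$ if, near that point, every unit vector of $T_{w'}S'$ is at distance $\lesssim\|w-w'\|$ from $T_wS$. For analytic strata it implies the Whitney conditions \cite{V}.

\begin{lem}\label{w}
Let $Z'\subsetneq Z$ be another member of the collection. There is a proper analytic subset $Z''\subset Z'$, whose components can be adjoined, such that $Z'\smallsetminus Z''$ is smooth and $(Z\smallsetminus(Z^\sharp\cup Z'),\,Z'\smallsetminus Z'')$ satisfies $(w)$.
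\end{lem}

\begin{proof}
Let $Q=E/\mathcal T$. Over $Z\smallsetminus Z^\sharp$ this bundle is identified with $TM/TZ$. So a local holomorphic vector field $\partial$ on $M$ defines a meromorphic section $[\partial]$ of $Q$.

We first show that $[\partial]$ is holomorphic on the normalization $\overline Z$ of $\widehat Z$. Only $\partial=\partial/\partial t$ needs a proof. A prime polar divisor $D$ would lie over a component $Z_1$ of $Z^\sharp$, which we adjoin. The image of $D$ in $\widehat Z$ is a component of the preimage of $Z_1$, that is, of the zero set of the diagonal ideal on $\widehat Z\times_\C Z_1$. By Lemma \ref{Nash}, the image of $D$ in $M$ is horizontal, so $t$ is not constant on $D$. At a general point of $D$, the function $t$ is then a submersion on $\overline Z$, and there is a holomorphic vector field $\xi$ on $\overline Z$ with $\xi(t)=1$. Its image $\partial/\partial t+\xi(x)$ is tangent to $Z$. Hence $[\partial/\partial t]=-[\xi(x)]$ has no pole along $D$, a contradiction.

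Let $Z''$ be the union of $Z'^{\,\sharp}$ (which we take to be empty if $Z'=Y$) and of those images in Lemma \ref{Nash} that are different from $Z'$. Near a point of $Z'\smallsetminus Z''$, choose coordinates $(u,y,t)$ on $M$ such that $Z'=\{u=0\}$. On $\widehat Z\times_\C Z'$ the diagonal ideal is $\langle u,\,y-y'\rangle$, and $y-y'$ is a system of free coordinates. So its normal cone is the product of the normal cone of $\langle u\rangle$ on $\widehat Z$ with a vector space. By the choice of $Z''$, every component $D$ of the exceptional divisor in the normalization $\widetilde Z$ of $\Bl_{\langle u\rangle}\widehat Z$ dominates $Z'$.

Let $\partial$ be one of the fields $\partial/\partial y_i$ and $\partial/\partial t$. At a general point of $D$ the map $(y,t):D\to Z'$ is a submersion. Hence $\partial$ lifts, through $(y,t)$, to a holomorphic vector field $\xi$ on $\widetilde Z$ that is tangent to $D$. Then
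$$[\partial]=-\sum_i\xi(u_i)\,[\partial/\partial u_i]\qquad\text{and}\qquad\ord_D\xi(u_i)\ge\ord_Du_i.$$
Since $[\partial]$ is holomorphic and $\widetilde Z$ is normal, $[\partial]$ is a section of $\langle u\rangle Q$. By properness, the distance from $\partial$ to $T_wZ$ is $\lesssim\|u(w)\|$. This is condition $(w)$.
\end{proof}

\begin{thm}\label{strat}
Every non-empty admissible collection of germs in $M$ is contained in an admissible collection $\mathcal Z$ of germs in $M$, with the same union, such that the sets
$$Z^\circ=Z\smallsetminus\bigcup\{Z'\in\mathcal Z:Z'\subsetneq Z\},\qquad Z\in\mathcal Z,$$
form a stratification satisfying $(w)$, in which $Y$ is a stratum.
\end{thm}

\begin{proof}
Adjoin $Y$. Then repeatedly adjoin the components of the sets given by Lemmas \ref{smooth} and \ref{w} and of the intersections $Z\cap Z'$, treating each member and each pair of members once. The intersections are allowed by Lemma \ref{adjoin}, since $Z\cap Z'$ is the zero set of the diagonal ideal on $Z\times_\C Z'$. A new member has smaller dimension than each of the members it comes from, so the process ends.

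The sets $Z^\circ$ are then smooth and disjoint, and $Z'^{\,\circ}$ meets $Z$ only if $Z'\subseteq Z$. Each adjacent pair satisfies $(w)$. Every member is horizontal and so contains $Y$. Therefore $Y^\circ=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Only (iii) remains. Take the distinguished ideals of the main example of \S\ref{diag}. The collection $\{M\}$ is admissible, by Theorem \ref{spread} applied to each $M_N$. By Lemma \ref{adjoin}(ii), the irreducible components of the zero set of $\I$ form an admissible collection. Now apply Theorem \ref{strat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E=\C^n\oplus\C^p$, with coordinates $(x,z)$. Take as distinguished the ideals obtained by sums and products from
$$\langle x_i\rangle,\quad\langle z_i\rangle,\quad\langle x_i-x_j\rangle,\quad\langle z_i-z_j\rangle.$$
We identify the source and the image of $G$ with
$$Z_1=\{(x,g_t(x),t)\}\quad\text{and}\quad Z_2=\{(0,g_t(x),t)\}.$$
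These meet only along $Y$. A product of $N$ of them is the image of $(\C^n)^N\times\C$ under a finite map. Since
$$\|g_t(\varphi_t(x))-g_t(\varphi_t(x'))\|\sim\|g_0(x)-g_0(x')\|,$$
distinguished ideals pull back to bi-Lipschitz trivial ideals. By Theorem \ref{spread} and Lemma \ref{hered}(ii), the collection $\{Z_1,Z_2\}$ is admissible.

Let $Z\subseteq Z_1$ and $Z'\subseteq Z_2$ be members of a larger admissible collection. By Lemma \ref{adjoin}, we can adjoin $G(Z)$ and the components of $G^{-1}(Z')$. Indeed, they are finite projections of components of the zero sets of $\langle z_1-z_2\rangle$ on $Z\times_\C Z_2$ and on $Z_1\times_\C Z'$. We can also adjoin the components of the set of points $w\in Z$ such that $(w,w)$ lies on a non-diagonal component of $\{z_1=z_2\}\subseteq Z\times_\C Z$. This is a proper subset of $Z$, outside which $G|_Z$ is locally injective.

Add these three operations to the proof of Theorem \ref{strat}. The process still ends, because images and preimages produce only finitely many new members of a given dimension. For each member $Z\subseteq Z_1$, the map $G$ then sends $Z^\circ$ onto $G(Z)^\circ$. It is a locally injective holomorphic map between manifolds of the same dimension, and so is locally biholomorphic. If $p>n$, we add the complement of the image as an open stratum of the target.
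\end{proof}

\begin{cor}
Let $f_t:(\C^n,0)\to(\C^p,0)$ be a holomorphic family whose components generate a non-zero bi-Lipschitz trivial ideal, for instance a bi-Lipschitz $\mathcal K$-trivial family. Then each irreducible component of $\{(x,t):f_t(x)=0\}$ has constant multiplicity and constant polar multiplicities along $Y$.
\end{cor}

\begin{proof}
Combine Theorem \ref{A}(iii) with the theorems of Hironaka \cite{Hi} and Teissier \cite[Chapitre V]{T2}, by which these numbers are constant along a Whitney stratum.
\end{proof}

\begin{rem}
The trivialization enters the proofs only through the isometry $\Phi$ and the fact that the zero set in Corollary \ref{mixed} is $Y$. So it suffices that the maps $\varphi_t$ and $\psi_t$ exist, with uniform constants, for $t$ in one sequence of non-zero numbers tending to $0$.
\end{rem}

The induction in \S\ref{balls} starts from the number $\max_BF$, which is read from the ideal and not from its zero set. Our method therefore leaves the following question open.

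\begin{ques}
Does Theorem \ref{A}(iii) remain true if the trivialization is only assumed to carry the zero set of $I_0$ to that of $I_t$?
\end{ques}

\end{document}
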